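# Land, Lifetimes, and the Limit of Debt Rollover

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hirano and Toda (2025a) show that a land share bounded away from zero excludes bubbles, inefficiency, and infinite debt rollover. I replace their sufficient condition with an exact one and find the optimal bound on rollover when it fails. Call an infinite chain of overlapping agents a relay. Let $\Pi$ be the supremum, over relays, of the product of one minus the land share at the handover dates. In every equilibrium, the land bubble and rolled-over debt together make up at most the fraction $\Pi$ of the market value of land and debt. If $\Pi=0$, the equilibrium is also Pareto efficient. Both results allow arbitrary lifetimes, aggregate risk, and capital, and both are sharp for every demography and every process of land shares. With two-period lives, I also find the exact limit on safe debt, which can be zero even when land bubbles are possible.

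## 1 Introduction

How fast must land's share of income fall before a government can roll over its debt forever? Hirano and Toda (2025a, Theorem 1) give a partial answer for deterministic economies without capital, with arbitrary lifetimes and locally nonsatiated preferences. If the land share $s_t$ satisfies $\liminf s_t>0$, then land has no bubble, every equilibrium is Pareto efficient, and rollover is impossible. Their second theorem gives conditions for rollover in a two-period overlapping generations (OLG) economy whose land share falls exponentially.

These results do not cover shares that decline slowly or fluctuate, and they do not say how much debt can be rolled over. The authors also leave aggregate uncertainty as an open problem.

The answer depends on demography as well as technology. A bubble must pass from agent to agent without end. At each handover the seller spends the proceeds, and a fraction $s$ of that spending goes to rent. The fraction that survives forever is the product of $1-s$ over the handovers. Let $\Pi$ be the supremum of these products over all chains that the lifetimes permit.

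I prove three results. Theorem 1 shows that $\Pi$ bounds the share of bubble and debt in the value of land and debt, and that $\Pi=0$ implies Pareto efficiency. It needs no new assumption on preferences, and it allows aggregate risk and capital accumulation.

Theorem 2 is the converse. Whenever $\Pi>0$, some economy with the given lifetimes and land shares has an inefficient equilibrium whose bubble share is arbitrarily close to $\Pi$. Thus $\Pi=0$ is necessary and sufficient for land to guarantee any one of the three conclusions of Hirano and Toda. With two-period lives the condition reads $\sum_t s_t=\infty$. With $L$-period lives it reads
$$\sum_t\min\{s_t,\dots,s_{t+L-2}\}=\infty .$$
With infinitely many infinitely lived agents it reduces to $\liminf s_t>0$.

Theorem 3 determines the limit on one-period safe debt in stochastic two-period OLG economies. When rent grows at a constant rate, the possibility of a land bubble depends on the highest growth rate of labor income, whereas the possibility of safe rollover depends on the lowest.

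### 1.1 Related literature

Homburg (1991) and Rhee (1991) derive dynamic efficiency from a nonvanishing land share, and Demange (2002) studies efficiency with land under uncertainty. The arguments of Wilson (1981), Kocherlakota (1992), Santos and Woodford (1997), and Hirano and Toda (2025a) rest on a finite present value of aggregate resources. Under my condition that value may be infinite.

The closest results for vanishing shares use a divergent series. Bosi, Le Van, and Pham (2026, Proposition 1(i)) exclude bubbles in deterministic two-period OLG economies when the ratios of dividends to young-age endowments have an infinite sum. Bosi et al. (2018) and Bosi, Le Van, and Pham (2022) give related results with capital and with infinitely lived agents. In the deterministic two-period case, my upper bound also follows from the product formula behind Montrucchio (2004, Proposition 7), because the land price cannot exceed the income of the young. With longer lives the price has no such ceiling, and $\sum_t s_t=\infty$ no longer excludes bubbles.

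Hirano and Toda (2025b, 2025c) give conditions under which bubbles must arise. Blanchard and Weil (2001) and Kocherlakota (2023) study rollover under uncertainty. The efficiency test of Cass (1972), recently extended by Dognini (2026), requires equilibrium prices and curvature bounds. The criterion here uses only land shares and lifetimes.

The proofs borrow three ideas. Reading budget shares as transition probabilities is familiar from Cobb–Douglas exchange economies (Eaves, 1985). Turning a flow to infinity into a random path is standard in probability on networks (Lyons and Peres, 2016). Choosing an equilibrium first and recovering the primitives afterward follows the examples in Hirano and Toda (2025a).

## 2 Environment

### 2.1 Agents and lifetimes

Uncertainty is described by an event tree with root $0$. A node $\xi$ has a date $t(\xi)$, a parent $\xi^-$, and a finite nonempty set $\xi^+$ of children. Write $\zeta\succ\xi$ if $\zeta$ is a descendant of $\xi$, and $\zeta\succeq\xi$ to allow equality. The economy is *deterministic* if each date has one node, in which case I identify nodes with dates.

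The set of agents is finite or countable. The *lifetime* $\mathcal T_i$ of agent $i$ is a finite or infinite set of nodes. It contains a birth node that precedes its other members, and it contains every node between the birth node and any member.

**Assumption 1.** For each $\xi\ne0$, some agent is alive at both $\xi^-$ and $\xi$. If the economy is not deterministic, finitely many agents are alive at each node.

Agents have complete and transitive preferences over nonnegative consumption plans on their lifetimes. As in Hirano and Toda (2025a), preferences are locally nonsatiated on plans of finite value, in the norm $\sum_\xi q(\xi)|c(\xi)|$ given by the state prices $q$ below. Pareto efficiency refers to these agents, so people born at different nodes count separately. All individual variables are zero outside the agent's lifetime.

### 2.2 Land and production

Agent $i$ supplies $h_i(\xi)\ge0$ units of labor inelastically, and $H(\xi)=\sum_i h_i(\xi)$ is positive and finite. Land is in unit supply. Let $K(\xi)\ge0$ be the capital installed at $\xi$, with initial capital $K(0^-)$ given. Output, including undepreciated capital, is
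$$Y(\xi)=F_\xi(K(\xi^-),H(\xi),1),$$
where $F_\xi$ is nondecreasing, concave, and homogeneous of degree one. Feasibility requires $\sum_i c_i(\xi)+K(\xi)\le Y(\xi)$.

Firms face a capital rental $\rho(\xi)\ge0$, a wage $w(\xi)>0$, and a land rent $r(\xi)\ge0$. Profit maximization in production and investment means
$$F_\xi(K,H,X)\le\rho(\xi)K+w(\xi)H+r(\xi)X,\qquad \sum_{\zeta\in\xi^+}q(\zeta)\rho(\zeta)\le q(\xi).\tag{2.1}$$
The first inequality holds for all inputs and binds at the equilibrium inputs. The second binds if $K(\xi)>0$.

Let $e_i=wh_i$ and $E=wH$ be individual and aggregate labor income. The *land share* is
$$s(\xi)=\frac{r(\xi)}{E(\xi)+r(\xi)}\in[0,1).$$
In an economy *without capital*, $K\equiv0$ and $F_\xi$ is a differentiable function of labor and land alone. Then $s=r/Y$ is determined by technology and aggregate labor.

### 2.3 Equilibrium, bubbles, and debt

Markets are sequentially complete, with state prices $q(\xi)>0$. Let $P(\xi)\ge0$ be the ex-dividend land price and $D(\xi)\ge0$ the market value of government debt. The government distributes $D(0)$ among the initial landowners in proportion to their land and then runs a zero primary balance. Thus
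$$q(\xi)P(\xi)=\sum_{\zeta\in\xi^+}q(\zeta)(P+r)(\zeta),\qquad q(\xi)D(\xi)=\sum_{\zeta\in\xi^+}q(\zeta)D(\zeta).\tag{2.2}$$
*Rollover* means $D(0)>0$. Until §5, the debt may have any maturity or state contingency.

Agent $i$ enters node $\xi$ with financial wealth $a_i(\xi)$. Initial wealth $a_i(0)\ge0$ is the value of the agent's land, capital, and transfer. Agents born later start with zero wealth. At each $\xi\in\mathcal T_i$, the budget constraint and the natural debt limit are
$$q(\xi)(c_i-e_i)(\xi)+\sum_{\zeta\in\xi^+}q(\zeta)a_i(\zeta)\le q(\xi)a_i(\xi),\qquad q(\xi)a_i(\xi)\ge-\sum_{\zeta\succeq\xi}q(\zeta)e_i(\zeta).$$

In an *equilibrium*, (2.1) and (2.2) hold, each agent's income has finite present value, agents optimize, and goods markets clear. Asset markets also clear:
$$\sum_i a_i(\xi)=P(\xi)+r(\xi)+D(\xi)+\rho(\xi)K(\xi^-),\tag{2.3}$$
where the sum converges absolutely.

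Finite individual wealth is automatic for finitely lived agents. It also holds for all agents in the model of Hirano and Toda (2025a) when $\liminf s_t>0$, and their no-Ponzi condition is then equivalent to the natural debt limit. Every equilibrium covered by their Theorem 1 is therefore covered here.

Summing the budget constraints shows that the attainable plans are those whose present value does not exceed lifetime wealth. Local nonsatiation makes this lifetime constraint bind. No slack can then remain at any node, so
$$q(\xi)a_i(\xi)=\sum_{\zeta\succeq\xi}q(\zeta)(c_i-e_i)(\zeta)\qquad(\xi\in\mathcal T_i).\tag{2.4}$$

The fundamental value of land is $V(\xi)=\sum_{\zeta\succ\xi}q(\zeta)r(\zeta)/q(\xi)$, and the bubble is $B=P-V$. Iterating (2.2) gives $B\ge0$. An equilibrium is *bubbly* if $B(0)>0$. Otherwise $B\equiv0$, and it is *fundamental*.

Replacing $(P,D)$ with $(V,B+D)$ preserves (2.2), (2.3), and all budget sets. Contingent debt can therefore replace a bubble without changing the allocation. This is the substitution argument of Tirole (1985) and Hirano and Toda (2025a).

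## 3 When land limits debt rollover

A *walk* is a finite or infinite sequence $i_1,\xi_1,i_2,\xi_2,\dots$ in which agents $i_k$ and $i_{k+1}$ are both alive at the *handover node* $\xi_k$. A *relay* is an infinite walk in which no agent or node is repeated. It is a relay *from* $\xi$ if $i_1$ is alive at $\xi$ and $\xi_k\succ\xi$ for every $k$. Define
$$\Pi(\xi)=\sup_{\text{relays from }\xi}\ \prod_{k=1}^\infty\bigl(1-s(\xi_k)\bigr),$$
with $\Pi(\xi)=0$ if there is no such relay. By Lemma A.1, $\Pi(0)=0$ if and only if
$$\sum_{k=1}^\infty s(\xi_k)=\infty\quad\text{for every relay.}\tag{3.1}$$

**Theorem 1 (Bound on bubbles and debt).** *In every equilibrium and at every node,*
$$B(\xi)+D(\xi)\le\Pi(\xi)\bigl(P(\xi)+D(\xi)\bigr).\tag{3.2}$$
*If the equilibrium land shares satisfy (3.1), then the equilibrium is fundamental, Pareto efficient, and has no rollover.*

When $\Pi<1$, the bound says that $B+D\le V\Pi/(1-\Pi)$. For example, take deterministic two-period lives and $s_t=1/(t+1)^2$ for $t\ge1$. Then $\Pi(0)=1/2$, so the initial debt issue cannot exceed the fundamental value of land.

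The proof follows a unit of wealth as it is spent. Spending on the product of capital is traced back to the date of investment. The rest is divided between rent and wages, and the wages are spent again. Wealth that is not backed by rents must circulate forever. Since every agent and node has a finite budget, this wealth eventually leaves each of them for good, and so it travels along a relay. A Pareto improvement would create the same kind of circulation.

**Remark (Incomplete markets).** The proof of (3.2) uses only feasibility and (2.1)–(2.4). Suppose lifetimes are finite and agents spend their budgets, leaving no debts or bequests. Then (2.4) follows by summation under any asset structure. Hence (3.2) also holds with incomplete markets, for every $q$ that satisfies (2.1) and prices the traded assets.

## 4 When land leaves room for debt rollover

### 4.1 Exact land-share criterion

Fix the tree, the lifetimes, aggregate labor, and a technology without capital. These determine $\Pi$. An *economy* is now a choice of preferences and of the distribution of labor and initial land.

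**Theorem 2 (Sharpness).** *Let $0<b<\Pi(0)$.*

*(i) Some economy with additively separable, strictly increasing, strictly concave isoelastic utilities has an interior, Pareto inefficient equilibrium with $D=0$ and $B(0)>bP(0)$.*

*(ii) Suppose lifetimes are finite and only the land shares are prescribed, so output levels may be chosen. Fix positive node probabilities, $\beta\in(0,1)$, and $0<\gamma\neq1$. Then an equilibrium with $D=0$ and $B(0)>bP(0)$ exists in an economy where every agent maximizes*
$$\sum_{\xi\in\mathcal T_i}\beta^{t(\xi)}\Pr(\xi)\frac{c(\xi)^{1-\gamma}}{1-\gamma}.$$

*(iii) In the deterministic case, there is an economy in which an equilibrium without debt exists, and every such equilibrium is Pareto efficient and has $B(0)>bP(0)$.*

Part (ii) shows that the bubble bound stays sharp under identical, standard preferences and common beliefs. Part (iii) shows that efficient and unavoidable bubbles, the subject of Hirano and Toda's second theorem, can occur whenever (3.1) fails. Combining Theorems 1 and 2 with the substitution of debt for a bubble gives the criterion.

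**Corollary 1.** *The following are equivalent.*

*(a) Condition (3.1) holds.*

*(b) Every equilibrium of every economy is fundamental.*

*(c) Every equilibrium of every economy is Pareto efficient.*

*(d) No economy has an equilibrium with rollover.*

*If these fail, the suprema of $B(0)/P(0)$ and of $D(0)/(P(0)+D(0))$ over economies and equilibria both equal $\Pi(0)$.*

### 4.2 The role of lifetimes

**Proposition 1.** *Consider the deterministic case.*

*(i) Suppose nobody lives more than $L\ge2$ dates, and at every date someone is born who lives $L$ dates. Then (3.1) holds if and only if $\sum_{t\ge1}\min\{s_t,\dots,s_{t+L-2}\}=\infty$.*

*(ii) Let $\ell(t)$ be the last date reached by anyone alive at $t$. Suppose $\ell(t)$ is finite and $s_t$ is nonincreasing. With $T_0=0$ and $T_{n+1}=\ell(T_n)$,*
$$\Pi(0)=\prod_{n=1}^\infty(1-s_{T_n}).$$

*(iii) If infinitely many agents live forever, (3.1) holds if and only if $\liminf s_t>0$.*

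Part (iii) shows that Hirano and Toda's condition is the right one when nothing is known about lifetimes. At the other extreme, finitely many agents form no relay, and Theorem 1 recovers the absence of bubbles familiar from Tirole (1982).

As an application, take CES production with elasticity $\sigma>1$, so that $s_t$ is of order $H_t^{-(1-1/\sigma)}$. Suppose $H_t$ is increasing and of order $t^\nu$ with $\nu>0$. Suppose also that the horizon $\ell(t)-t$ is of order $t^\delta$ with $0\le\delta<1$. Then $T_n$ is of order $n^{1/(1-\delta)}$. By part (ii), rollover is possible in some economy exactly when
$$\nu(1-1/\sigma)+\delta>1.$$
With bounded lifetimes and linear labor growth, land precludes rollover at every elasticity, although its share vanishes.

Under uncertainty, it is not enough to check $\liminf s_t>0$ along every history. Take a history $\omega_0=0,\omega_1,\dots$, and give each $\omega_n$ a second child $\zeta_{n+1}$ after which no uncertainty remains. Let $s(\zeta_n)=2^{-n}$, and let $s=1/2$ elsewhere. Along every history the share equals $1/2$ at all but at most one date.

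Now suppose one agent is born at each node and lives three dates. The agents born at $\omega_n$ and $\omega_{n+1}$ are both alive at $\zeta_{n+2}$. Hence $\Pi(0)\ge\prod_{n\ge2}(1-2^{-n})>1/2$. Trade in claims on the side branches can sustain a bubble worth more than half the land price.

## 5 When debt must be safe

Debt is *safe* if, for every $\xi$, $D$ takes the same value at all children of $\xi$. This is the case when the government issues only one-period riskless bonds.

Keep the setting of §4.1 and assume two-period lives. The initial old live only at the root, and every other agent lives at the birth node and its children. For a finite function $z\ge0$ on the tree, define
$$(\Phi z)(\xi)=\min_{\zeta\in\xi^+}\left\{z(\zeta)+r(\zeta)\max_{\zeta'\in\xi^+}\frac{1+z(\zeta')}{E(\zeta')}\right\}.$$
The operator $\Phi$ is monotone, so its iterates from the zero function increase to a limit $\kappa=\lim_n\Phi^n0$, which may take infinite values.

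**Theorem 3 (Safe debt).** *Some economy has an equilibrium with rollover of safe debt if and only if $\kappa$ is finite at every node. In that case, the supremum of $D(0)/(P(0)+D(0))$ over such equilibria is $1/(1+\kappa(0))$.*

The maximum in $\Phi$ appears because the young must absorb the same debt, together with the land, in every state. The minimum appears because state prices can concentrate on the state most favorable to rollover.

**Corollary 2.** *Suppose rent is positive and grows at the constant gross rate $G_r$. Suppose each node has two children, at which aggregate labor income grows at gross rates $G_l<G_h$. A land bubble is possible in some economy if and only if $G_r<G_h$. Rollover of safe debt is possible in some economy if $G_r<G_l$, and in none if $G_r>G_l$.*

For $G_l<G_r<G_h$, the debt–bubble equivalence therefore fails for safe debt, however unlikely the low-growth state is.

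## 6 Conclusion

One number, computed from land shares and lifetimes, is the optimal bound on bubbles and rolled-over debt. It vanishes exactly when land guarantees fundamental valuation and Pareto efficiency for all locally nonsatiated preferences.

The results have three limits. The inefficient equilibria of Theorem 2(i) use risk aversion that tends to zero along a relay, so the necessity of (3.1) for efficiency is claimed only in the absence of uniform curvature bounds. Infinitely lived agents with borrowing limits tighter than the natural one are not covered. Finally, for safe debt with lives longer than two periods, (3.2) remains valid, but I do not know the exact limit.

## Appendix A Proofs

### A.1 Proof of Theorem 1

A *trail* is an infinite sequence $i_1,\xi_1,i_2,\xi_2,\dots$ such that:

- each agent and each node occurs finitely often;
- $i_k$ is alive at some node $\succeq\xi_k$;
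- $i_{k+1}$ is alive at $\xi_k$.

Its *product* is $\prod_k(1-s(\xi_k))$. Every relay is a trail.

I use two elementary facts. First, every agent is the end of a finite walk that starts from an agent alive at $0$ and has no handover at $0$. To see this, apply Assumption 1 along the history leading to the agent's birth node.

Second, an infinite walk in which every term occurs finitely often contains a relay with the same first agent. To obtain it, erase loops by always continuing from the last occurrence of the current term.

**Lemma A.1.**

*(a) If a trail has $i_1$ alive at $\xi$ and all $\xi_k\succ\xi$, its product is at most $\Pi(\xi)$.*

*(b) If $\Pi(0)=0$, every trail has product zero. In particular, $\Pi(0)=0$ is equivalent to (3.1).*

*(c) In the deterministic case, $\Pi(0)$ is unchanged if relays are required to have increasing dates.*

*Proof.* (a) For each $k$, let $l=l(k)$ be the largest index $l\le k$ such that $i_l$ is not born at a descendant of $\xi_k$. The index $1$ qualifies, so $l(k)$ exists. If $l<k$, then $i_{l+1}$ is born at a descendant of $\xi_k$ and is alive at $\xi_l$. Thus $\xi_l\succeq\xi_k$, which is also true if $l=k$.

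It follows that $i_l$ is alive at some node $\succeq\xi_k$. The birth node of $i_l$ is then comparable with $\xi_k$ and is not a descendant of it. Hence $i_l$ is alive at $\xi_k$.

Form a tree on the positive integers by making $l(k)$ the parent of $k+1$. Each $l$ has finitely many children, because $\xi_l$ has finitely many predecessors and each node occurs finitely often. König's lemma gives an infinite branch $1=k_1<k_2<\cdots$. The agents $i_{k_n}$ and $i_{k_{n+1}}$ are both alive at $\xi_{k_{n+1}-1}$, so the branch defines a walk. Erasing loops gives a relay from $\xi$ that uses only nodes of the trail. Its product is at least that of the trail.

(b) Suppose a trail has positive product. Delete an initial segment containing all occurrences of node $0$. Then prefix a finite walk, as in the first fact above, that ends at the first remaining agent. Since $s<1$, the product stays positive, and (a) gives $\Pi(0)>0$. The last claim follows because a product is zero exactly when $\sum_k s(\xi_k)=\infty$.

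(c) Let $t_k$ be the dates of a relay from $0$. Put $k_1=1$, and let $k_{n+1}$ be the first index with $t_k>t_{k_n}$. Agent $i_{k_{n+1}}$ is alive at $t_{k_{n+1}-1}\le t_{k_n}$ and at $t_{k_{n+1}}>t_{k_n}$, hence at $t_{k_n}$. So $(i_{k_n},t_{k_n})_n$ is a relay from $0$ with increasing dates and a weakly larger product. ∎

In the next lemma, $x_i$ and $y_i$ represent the values of spending and labor income. The function $v$ represents the value of wages plus rent, and $\varphi$ the value of capital income.

**Lemma A.2.** *Let $\Omega$ be the whole tree or the set of descendants of a node, and let $\Omega_0$ be the finite set of its earliest nodes. Let $v>0$ and $\varphi,x_i,y_i\ge0$ be finite functions on $\Omega$, where each $x_i$ and $y_i$ is summable and vanishes outside $\mathcal T_i$. Suppose that for all $\xi\in\Omega$,*
$$\sum_i y_i(\xi)=(1-s(\xi))v(\xi),\qquad \sum_i x_i(\xi)+\sum_{\zeta\in\xi^+}\varphi(\zeta)\le v(\xi)+\varphi(\xi).\tag{A.1}$$
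*Put $n_i=\sum_\Omega(x_i-y_i)$, and assume $\sum_i|n_i|<\infty$ and $\sum_\Omega sv<\infty$. If every trail in $\Omega$ with $n_{i_1}>0$ has product at most $\pi\in[0,1]$, then*
$$(1-\pi)\Bigl(\sum_i n_i-\sum_{\Omega_0}\varphi\Bigr)\le\sum_\Omega sv.$$

*Proof.* Write $n_i^+$ and $n_i^-$ for the positive and negative parts of $n_i$, and put
$$M_i=\sum_\Omega x_i+n_i^-=\sum_\Omega y_i+n_i^+.$$
Define a Markov chain on agents and nodes, started with mass $n_i^+$ at each agent $i$.

- From agent $i$, it moves to node $\xi$ with probability $x_i(\xi)/M_i$ and stops with probability $n_i^-/M_i$.
- From node $\xi$, it moves to $\xi^-$ with probability $\varphi(\xi)/(v+\varphi)(\xi)$. If $\xi\in\Omega_0$, it stops instead of making this move.
- With the remaining probability, it moves from $\xi$ to an agent $j$ drawn in proportion to $y_j(\xi)$.

Agents with $M_i=0$ are never visited. Let $\mu$ be the resulting finite measure on paths. Each path carries a weight that starts at one and is multiplied by $1-s(\xi)$ at each move from a node $\xi$ to an agent. Let $Z$ be its final or limiting weight.

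Let $g_m$ be the $\mu$-integral of the weighted number of visits to a state before step $m$. Then $g_0=0$ and
$$g_{m+1}(i)=n_i^++\sum_\xi g_m(\xi)\frac{y_i(\xi)}{(v+\varphi)(\xi)},$$
$$g_{m+1}(\xi)=\sum_i g_m(i)\frac{x_i(\xi)}{M_i}+\sum_{\zeta\in\xi^+}g_m(\zeta)\frac{\varphi(\zeta)}{(v+\varphi)(\zeta)}.$$
Induction and (A.1) give $g_m(i)\le M_i$ and $g_m(\xi)\le(v+\varphi)(\xi)$. The increasing limit $g$ obeys the same bounds. The total weight lost is therefore
$$\Lambda:=\int(1-Z)\,d\mu=\sum_\xi g(\xi)\frac{s(\xi)v(\xi)}{(v+\varphi)(\xi)}\le\sum_\Omega sv.$$
Likewise, the total final weight of paths that stop is at most $\sum_i n_i^-+\sum_{\Omega_0}\varphi$. Let $A$ be the integral of $Z$ over infinite paths. Since the initial mass is $\sum_i n_i^+$,
$$A+\Lambda\ge\sum_i n_i-\sum_{\Omega_0}\varphi.\tag{A.2}$$

Because $g$ is finite, almost every infinite path with $Z>0$ visits each state finitely often. Such a path visits agents infinitely often, since every run of moves to parents is finite. Record its successive agents and the nodes from which it moves to an agent. The result is a trail with $n_{i_1}>0$ and product $Z$.

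Thus, on almost every infinite path, $Z\le\pi$, or equivalently $(1-\pi)Z\le\pi(1-Z)$. Integrating gives $(1-\pi)A\le\pi\Lambda$. Hence $(1-\pi)(A+\Lambda)\le\Lambda$, and (A.2) completes the proof. ∎

**Step 1. The bound.** Fix $\xi$ and let $\Omega$ be its set of descendants. Set
$$x_i=qc_i,\qquad y_i=qe_i,\qquad v=q(E+r),\qquad \varphi(\zeta)=q(\zeta)\rho(\zeta)K(\zeta^-).$$
Feasibility and (2.1) give (A.1), and $\sum_\Omega sv=q(\xi)V(\xi)$.

By (2.4) and zero wealth at birth, $n_i=\sum_{\zeta\in\xi^+}q(\zeta)a_i(\zeta)$. These numbers are absolutely summable, and they vanish unless $i$ is alive at $\xi$. By (2.2) and (2.3),
$$\sum_i n_i-\sum_{\Omega_0}\varphi=q(\xi)(P+D)(\xi).$$
Lemma A.1(a) allows $\pi=\Pi(\xi)$ in Lemma A.2. We obtain $(1-\Pi(\xi))(P+D)(\xi)\le V(\xi)$, which is (3.2). Under (3.1), it gives $B(0)=D(0)=0$.

**Step 2. Efficiency.** Assume (3.1), and suppose a feasible allocation $(c',K')$ Pareto dominates the equilibrium. Optimality and local nonsatiation imply $\sum qc_i'\ge\sum qc_i$ for all $i$, with strict inequality for some $j$. The left sides may be infinite. By truncating and scaling, choose $0\le x_i\le qc_i'$ such that $\sum x_i=\sum qc_i$ for $i\ne j$ and $\sum x_j=\sum qc_j+\varepsilon$, with $\varepsilon>0$.

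Let $\Omega$ be the whole tree. Define $y_i$ and $v$ as in Step 1, and put $\varphi(\zeta)=q(\zeta)\rho(\zeta)K'(\zeta^-)$. By (2.1) and feasibility of $(c',K')$,
$$\sum_i x_i(\xi)+\sum_{\zeta\in\xi^+}\varphi(\zeta)\le q(\xi)\Bigl(\sum_i c_i'(\xi)+K'(\xi)\Bigr)\le v(\xi)+\varphi(\xi).$$
So (A.1) holds. By (2.4), $n_i=q(0)a_i(0)$, with $\varepsilon$ added for $i=j$. Lemma A.1(b) allows $\pi=0$. Since initial capital is unchanged, Lemma A.2 and (2.3) yield
$$q(0)(P+r+D)(0)+\varepsilon\le q(0)(r+V)(0).$$
This contradicts $P\ge V$. ∎

### A.2 Proof of Theorem 2

Choose a relay from $0$ whose product exceeds $b$, with increasing dates in the deterministic case. Along this relay, $\sum_k s(\xi_k)<\infty$. Steps 1 and 2 construct values of spending and income, and Steps 3 and 4 choose the preferences for (i) and (ii).

**Step 1. Spending and income.** Let $\theta\in(0,1)$ be small. Give each agent a spending pattern $\psi_i$, which is a positive summable function on $\mathcal T_i$. For relay agents, require
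$$\psi_{i_k}(\xi_k)=1,\qquad \psi_{i_k}(\xi_{k-1})\le\theta,\qquad \sum_{\zeta\ne\xi_{k-1},\xi_k}\psi_{i_k}(\zeta)\le\theta2^{-k},\tag{A.3}$$
where references to $\xi_{k-1}$ are omitted for $k=1$.

To any walk $j_1,\zeta_1,j_2,\dots$ with $j_1$ alive at $0$, attach the following payments. Agent $j_1$ receives initial wealth $m_1=1$. Having received $m_k$, agent $j_k$ spends $W_k\psi_{j_k}(\zeta)$ at each node $\zeta$ of life. The fraction $s(\zeta)$ of this spending becomes rent, and the rest becomes wages. These wages are assigned to $j_k$, except at $\zeta_k$, where they go to $j_{k+1}$ and form $m_{k+1}$. The budget balances when
$$W_k=\frac{m_k}{\psi_{j_k}(\zeta_k)+\sum_{\zeta\ne\zeta_k}s(\zeta)\psi_{j_k}(\zeta)},\qquad m_{k+1}=(1-s(\zeta_k))\psi_{j_k}(\zeta_k)W_k.$$
The rent generated by this spending is $m_k-m_{k+1}$.

Apply this rule to the chosen relay. By (A.3), $m_{k+1}\le W_k\le m_k$, and
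$$m_\infty:=\lim_k m_k\ge\exp\Bigl(-\theta-\theta\sum_k s(\xi_k)\Bigr)\prod_k(1-s(\xi_k)).$$
Take $\theta$ so small that the right side exceeds $b(1+\theta)$.

Next, make every agent consume. For each agent $j$, apply the rule to a finite walk that ends at $j$. Let this last agent spend in proportion to $\psi_j$ and keep all the resulting wages, at the scale where the rent generated equals the amount received. If $s=0$ throughout $\mathcal T_j$, omit the walk and let $j$ spend and earn $\psi_j$. Scale these auxiliary payments by positive constants so that their total spending, over all $j$, is at most $\theta$.

Add all the payments, including those of the relay. Let $x_i$ and $y_i$ be total spending and wage income, and put $v=\sum_i x_i$. Each $x_i$ is a positive finite multiple of $\psi_i$. By (A.3), $0<v<\infty$, and by construction $\sum_i y_i=(1-s)v$. Each agent's spending equals income plus initial wealth. Initial wealth is nonnegative, belongs to agents alive at $0$, and totals at most $1+\theta$.

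**Step 2. Asset prices.** Fix $\xi$. Let $\chi_k=1$ if $\xi_k\succ\xi$ and $\chi_k=0$ otherwise, with $\chi_0=0$. This sequence is eventually equal to a constant $\chi(\xi)$. In the deterministic case this holds because the dates increase. Otherwise, $\chi_k\ne\chi_{k-1}$ implies that $i_k$ is alive at $\xi$, which happens finitely often by Assumption 1.

In the relay payments, the net spending of $i_k$ at descendants of $\xi$ equals the rent that $i_k$ generates there plus $m_{k+1}\chi_k-m_k\chi_{k-1}$. Total rent is finite. The remaining terms are absolutely summable and telescope to $m_\infty\chi(\xi)$. The auxiliary payments are summable over agents and nodes, so they contribute only their rents. Therefore
$$p(\xi):=\sum_i\sum_{\zeta\succ\xi}(x_i-y_i)(\zeta)=\sum_{\zeta\succ\xi}s(\zeta)v(\zeta)+m_\infty\chi(\xi),\tag{A.4}$$
and the sum over $i$ converges absolutely.

Set $q=v/Y$, $c_i=x_i/q$, $e_i=y_i/q$, $P=p/q$, and $D=0$. Assign labor $h_i=e_i/w$, which sums to $H$, and assign initial land in proportion to initial wealth. Define $a_i$ by (2.4).

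The budget constraints and debt limits hold, and goods markets clear. Since $\sum_i qa_i=sv+p$, asset markets clear. Equation (A.4) gives (2.2) and $q(0)B(0)=m_\infty$, while $q(0)P(0)\le1+\theta$. Hence $B(0)>bP(0)$. It remains to make each $c_i$ optimal.

**Step 3. Part (i).** Take $\psi_{i_k}(\xi_{k-1})=\theta$ for $k\ge2$, and define
$$U_i(c)=\sum_{\xi\in\mathcal T_i}x_i(\xi)\,u_i\!\left(\frac{c(\xi)}{c_i(\xi)}\right),\qquad u_i(z)=\frac{z^{1-\gamma_i}-1}{1-\gamma_i}.$$
Here $\gamma_{i_k}=2^{-k-2}$, and $\gamma_i=1/2$ for agents outside the relay. The function $u_i$ is bounded below and satisfies $u_i(z)\le z-1$. So $U_i$ is finite and strictly increasing on plans of finite value. Moreover, $U_i(c)\le\sum q(c-c_i)$, with equality at $c_i$. Thus $c_i$ is optimal.

Put $\eta=\theta m_\infty$ and $\varepsilon_k=(\eta/2)(1-2^{-k})$, so that $\varepsilon_0=0$. At each $\xi_k$, transfer goods of value $\varepsilon_k$ from $i_{k+1}$ to $i_k$. This is feasible because both agents spend at least $\eta$ there.

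Taylor's theorem gives $u_i(1+z)\ge z-2\gamma_iz^2$ for $z\ge-1/2$. The utility of $i_k$ therefore rises by at least
$$\varepsilon_k-\varepsilon_{k-1}-\frac{2\gamma_{i_k}(\varepsilon_k^2+\varepsilon_{k-1}^2)}{\eta}\ge\eta\bigl(2^{-k-1}-2^{-k-2}\bigr)>0.$$
Other agents are unaffected, so the equilibrium is inefficient.

**Step 4. Part (ii).** Since lifetimes are finite, the relay can first be shortened as follows. From each agent, go to the last relay node at which that agent is alive, and continue with the agent who follows that node. The product does not fall, and now $i_k$ is alive at no $\xi_l$ with $l>k$.

Put $\psi=1$ away from the relay nodes. Choose $\psi(\xi_1),\psi(\xi_2),\dots$ successively, positive and so large that
$$\sum_{\zeta\in\mathcal T_{i_k}\setminus\{\xi_k\}}\psi(\zeta)\le\theta2^{-k}\psi(\xi_k).$$
Let each $\psi_i$ be a multiple of $\psi$ on $\mathcal T_i$, normalized for relay agents so that (A.3) holds. Step 1 gives $x_i=\lambda_i\psi$ on $\mathcal T_i$, with $\lambda_i>0$.

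Because $\gamma\ne1$, the equation $\psi=(\beta^t\Pr)^{1/\gamma}q^{1-1/\gamma}$ determines $q>0$. Choose output $Y=v/q$, generated by the linear technology $H+rX$ with $r=sY$ and aggregate labor $(1-s)Y$. The plans of Step 2 satisfy
$$\beta^{t(\xi)}\Pr(\xi)c_i(\xi)^{-\gamma}=\lambda_i^{-\gamma}q(\xi).$$
These first-order conditions imply optimality.

**Step 5. Part (iii).** Let $t_1<t_2<\cdots$ be the relay dates. Put $t_0=-1$ and $J_k=\{t_{k-1}+1,\dots,t_k\}$. Give $i_k$ the utility $\sum_{t\in J_k}\alpha_t\log c_t$, with positive weights that sum to one on $J_k$. Choose each $\alpha_{t_k}$ so close to one that $\prod_k\alpha_{t_k}(1-s_{t_k})>b$.

Agent $i_1$ owns the land. Agent $i_k$ owns all labor on $J_k\setminus\{t_k\}$, and $i_{k+1}$ owns all labor at $t_k$. Other agents own nothing and value only consumption at birth.

In any equilibrium without debt, $i_k$ consumes all output on $J_k$. Every other feasible allocation harms some $i_k$, so the equilibrium is efficient.

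Let $W_k$ be the lifetime wealth of $i_k$, and put $v_t=q_tY_t$, $m_1=q_0(P_0+r_0)$, and $m_{k+1}=(1-s_{t_k})v_{t_k}$. Then
$$v_t=\alpha_tW_k\quad(t\in J_k),\qquad W_k=m_k+\sum_{t\in J_k\setminus\{t_k\}}(1-s_t)v_t.\tag{A.5}$$
It follows that $m_k-m_{k+1}=\sum_{J_k}q_tr_t$ and $m_{k+1}\ge\alpha_{t_k}(1-s_{t_k})m_k$. Hence
$$q_0B_0=\lim_k m_k>bm_1\ge bq_0P_0.$$

For existence, solve (A.5) recursively from $m_1=1$. Set $q_t=v_t/Y_t$ and $q_tP_t=\lim_k m_k+\sum_{u>t}q_ur_u$. The value of land at $t_k$ is then $m_{k+1}$, which is the wage income of $i_{k+1}$ at that date. Letting $i_{k+1}$ buy the land at $t_k$ and hold it until $t_{k+1}$ implements the optimal plans and clears all markets. ∎

### A.3 Proof of Proposition 1

By Lemma A.1, it suffices to consider relays from $0$ with increasing dates $t_k$.

(i) Call each set $\{t,\dots,t+L-2\}$ with $t\ge1$ a window. A relay has $t_1\le L-1$ and $t_{k+1}-t_k\le L-1$, so it meets every window. Each date lies in at most $L-1$ windows. The sum of the window minima is therefore at most $(L-1)\sum_k s_{t_k}$.

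Conversely, choose a minimizing date in each window, and list the distinct choices as $t_1<t_2<\cdots$. They satisfy the same spacing bounds, and $\sum_k s_{t_k}$ is at most the sum of the minima. Agents born at $0,t_1,t_2,\dots$ who live $L$ dates form a relay through these dates.

(ii) If $t_k$ is the first relay date after $T_n$, then $i_k$ is alive at $T_n$, so $t_k\le T_{n+1}$. Every relay thus has a date in each interval $(T_n,T_{n+1}]$, with a share of at least $s_{T_{n+1}}$. This proves the upper bound. To attain it, let $i_{n+1}$ be an agent alive at $T_n$ whose last date is $T_{n+1}$. These agents are distinct and form a relay through $T_1,T_2,\dots$.

(iii) If $\liminf s_t>0$, then (3.1) holds because relay dates are distinct. Otherwise, take distinct infinitely lived agents $i_k$. Choose increasing dates $t_k$, later than the births of $i_k$ and $i_{k+1}$, with $s_{t_k}\le2^{-k}$. This relay violates (3.1). ∎

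### A.4 Proofs of Theorem 3 and Corollary 2

**Necessity.** With rollover of safe debt, $D>0$ at every node. Put $z=P/D$, and let $d(\xi)$ be the common value of $D$ on $\xi^+$. The young finance all land and debt from their labor income, so $P+D\le E$. Hence
$$\frac1{d(\xi)}\ge\max_{\zeta'\in\xi^+}\frac{1+z(\zeta')}{E(\zeta')}.$$
By (2.2), the numbers $Q(\zeta)=q(\zeta)d(\xi)/(q(\xi)D(\xi))$ form a probability on $\xi^+$, and
$$z(\xi)=\sum_{\zeta\in\xi^+}Q(\zeta)\left(z(\zeta)+\frac{r(\zeta)}{d(\xi)}\right)\ge(\Phi z)(\xi).$$
Monotonicity gives $z\ge\Phi^n0$ for all $n$. Thus $\kappa\le z<\infty$, and $D(0)/(P(0)+D(0))\le1/(1+\kappa(0))$.

**Sufficiency.** Suppose $\kappa$ is finite. The value $(\Phi z)(\xi)$ is continuous in the finitely many values of $z$ on $\xi^+$, so $\Phi\kappa=\kappa$.

Choose any $z(0)>\kappa(0)$. Given $z(\xi)>\kappa(\xi)$, choose $z>\kappa$ on $\xi^+$ so close to $\kappa$ that $z(\xi)>(\Phi z)(\xi)$. This defines $z$ on the whole tree.

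Take $d(\xi)>0$ slightly below $\min_{\xi^+}E/(1+z)$. Take a strictly positive probability $Q$ on $\xi^+$ that is nearly concentrated on a minimizer in $(\Phi z)(\xi)$. These choices can be made so that
$$z(\xi)\ge\sum_{\zeta\in\xi^+}Q(\zeta)\left(z(\zeta)+\frac{r(\zeta)}{d(\xi)}\right).\tag{A.6}$$
Choose $q(0)=1$ and $0<D(0)<E(0)/(1+z(0))$. For $\zeta\in\xi^+$, put
$$D(\zeta)=d(\xi),\qquad q(\zeta)=\frac{q(\xi)D(\xi)Q(\zeta)}{d(\xi)}.$$
This debt is safe and satisfies (2.2). Multiplying (A.6) by $q(\xi)D(\xi)$ and iterating gives $V\le zD$. Set $P=V$, so that $P+D<E$ everywhere.

Give all labor to the young and the initial land to the initial old, in equal shares within each cohort. Let the young buy all land and debt. The young then consume $E-P-D>0$ in total, and the old consume $P+r+D>0$. Each resulting plan $c_i$ is optimal for the utility $\sum_{\xi\in\mathcal T_i}q(\xi)c_i(\xi)\log c(\xi)$. We have an equilibrium with
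$$\frac{D(0)}{P(0)+D(0)}\ge\frac1{1+z(0)}.$$
Letting $z(0)\downarrow\kappa(0)$ proves Theorem 3. ∎

**Proof of Corollary 2.** If $G_r<G_h$, the shares are summable along the history of permanently high growth, whose successive cohorts form a relay. If $G_r\ge G_h$, the shares are bounded away from zero. Corollary 1 gives the claim about bubbles.

Suppose $G_r<G_l$. Then $r/E\le\epsilon_t$ at all nodes of date $t$, for a summable sequence $\epsilon_t$. Since rent is the same at all children of a node, the finite function
$$z(\xi)=\prod_{u>t(\xi)}(1+\epsilon_u)-1$$
satisfies $z\ge\Phi z$. Hence $\kappa\le z$ is finite.

Suppose $G_r>G_l$. For every child $\zeta$ of $\xi$, equality of rents across children gives $(\Phi z)(\xi)\ge(1+z(\zeta))r(\zeta)/E(\zeta)$. Iterating along the history $\xi_1,\xi_2,\dots$ of permanently low growth yields
$$(\Phi^n0)(0)\ge\prod_{t=1}^n\frac{r(\xi_t)}{E(\xi_t)}\longrightarrow\infty.$$
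Theorem 3 gives both claims about safe debt. ∎
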